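# Bulk–Boundary Equivalence in the AdS/CFT Correspondence at All Conformal Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrev interpreted the Euclidean AdS/CFT correspondence as an equivalence, at generic conformal weight, between boundary and bulk representations of the conformal group. We remove the genericity assumption. For every dimension $d\ge2$, every bulk and boundary spin, and every complex weight $\Delta$, we determine the bulk representation, all its invariant subspaces, and the kernel and cokernel of the boundary-to-bulk operator. This gives a necessary and sufficient condition for equivalence. Where it fails we construct the exact boundary dual of the bulk representation. The dual is another elementary representation, or two of different spin glued along a common subrepresentation, or a subquotient of a logarithmic representation of rank two. Conversely, every elementary representation, reducible or not, is equivalent to the solution space of an explicit system of equations for at most two bulk fields.

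## 1. Introduction

The AdS/CFT correspondence [1–3] reconstructs a bulk field from data on the conformal boundary. Dobrev [4] gave the Euclidean version of this reconstruction a group-theoretic meaning. The boundary field lies in an elementary representation (ER) $C_\chi$, $\chi=[\mu,\Delta]$, of the conformal group. The bulk field takes values in a representation $\tau\supset\mu$ of the maximal compact subgroup and solves the Casimir equations. The boundary-to-bulk operator $P^\tau_\chi$ intertwines the two representations, and for generic $\Delta$ it is an equivalence. The exceptional weights, which include those of gauge fields and conserved currents, were left for later work, cf. also [5].

In harmonic analysis $P^\tau_\chi$ is the Poisson transform. For scalars the exact condition for bijectivity is classical [6]. For general bundles, van der Ven, Olbrich and Yang proved bijectivity outside a discrete set of parameters [7–9], cf. [10]. Finer results exist for particular bundles: Gaillard treated forms and spinors [11], and Dyatlov, Faure and Guillarmou treated symmetric tensors away from a half-line of half-integer weights [12]. Arends and Hilgert treated the exceptional weights for scalar $\mu$, using one specially chosen $\tau$ [13]. At all weights the solution space is known abstractly to be a maximal globalization [14], but that does not say which representation it globalizes.

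The aim of this paper is to settle the problem for all $(d,\tau,\mu,\Delta)$. Write the highest weights as $\tau_1\ge\tau_2\ge\dots$ and $\mu_1\ge\mu_2\ge\dots$, and put $n=[d/2]$. We prove that $P^\tau_\chi$ **fails to be an equivalence if and only if** all of the following hold:

$$
\begin{aligned}
&\Delta\in\{1-\tau_1,\ 2-\tau_1,\ 3-\tau_1,\dots\},\\
&\Delta\ne j-\mu_j\ \text{ and }\ \Delta\neq d-j+\mu_j\qquad(j=1,\dots,n),\\
&\Delta\notin\big(\tfrac d2+|\mu_n|,\ \tfrac d2+\tau_n\big]\qquad\text{if $d$ is even.}
\end{aligned}\tag{1.1}
$$

We then find what replaces the equivalence at these weights, in both directions. The results hold for smooth, distribution and hyperfunction boundary data. To our knowledge they are new for general $\tau$.

Several ingredients are known. The composition series of the ERs [15] already determine the kernel of $P^\tau_\chi$, so the new information concerns the bulk space and the cokernel. Proposition 1 is a form of the spectrum-generating identity of Branson, Ólafsson and Ørsted [16]. Relations between gradients like those of Proposition 2 underlie the algebraic classification of Harish-Chandra modules of the Lorentz groups [17], and the case of operators from a bundle to itself follows from [18]. Olbrich and Palmirotta describe the invariant operators between bundles on two- and three-dimensional hyperbolic space, and announce the general case [19]. Differentiating a vanishing family of solutions is a standard device, used for instance for harmonic Maass forms [20].

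Section 2 fixes the geometry and the labels. Sections 3 and 4 introduce the boundary and bulk representations. Section 5 contains the results, and Section 6 gives examples and comments.

## 2. Hyperbolic space from the Iwasawa decomposition

Let $d\ge2$, $G=\mathrm{Spin}_0(d+1,1)$, $K=\mathrm{Spin}(d+1)$ and $M=\mathrm{Spin}(d)$. The bulk is the hyperbolic space $G/K$, called de Sitter space in [4]. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and let $X_0=H,X_1,\dots,X_d$ be the standard boosts spanning $\mathfrak p$. For $a\geq1$ put $Y_a=[H,X_a]$, so that

$$[H,Y_a]=X_a,\qquad [Y_a,X_a]=H. \tag{2.1}$$

The $X_a+Y_a$ generate the group $N$. The $X_a-Y_a$ generate the translations $\tilde n_x$, $x\in\mathbb R^d$. By the Iwasawa decomposition, $(x,z)\mapsto\tilde n_x z^{-H}K$, $z>0$, gives the Poincaré coordinates on $G/K$.

We label irreducible representations $(\sigma,U_\sigma)$ of $K$ and $(\mu,V_\mu)$ of $M$ by the shifted highest weights

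$$s_i=\sigma_i+\tfrac{d+1}2-i,\qquad m_j=\mu_j+\tfrac d2-j .$$

The shifted labels of $\tau$ are written $t_i$. There are $n$ labels $m_j$. There are $n$ labels $s_i$ for even $d$ and $n+1$ for odd $d$. *For even $d$, conditions involving $s_{n+1}$ or $t_{n+1}$ are to be omitted throughout.*

The representation $\sigma$ contains $\mu$, and then exactly once, if and only if

$$s_j-m_j\in\tfrac12+\mathbb Z,\qquad s_j>|m_j|>|s_{j+1}|\qquad(j=1,\dots,n). \tag{2.2}$$

Thus the $K$-types containing $\mu$ form a box $B(\mu)$, the set of lattice points in a product of intervals.

We call $K$-types $\sigma$ and $\sigma'=\sigma\pm e_i$ *neighbours*. They are separated by a *wall* at $w=\frac12(s_i+s_i')$. By (2.2), the walls inside $B(\mu)$ are the numbers $w\in m_1+\mathbb Z$ with

$$|m_i|<w<|m_{i-1}|\ \ \text{(direction $i\le n$, $m_0=\infty$)},\qquad |w|<m_n\ \ \text{(direction $n+1$, $d$ odd)}. \tag{2.3}$$

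## 3. Conformal field theory representations

For $\chi=[\mu,\Delta]$, $\Delta\in\mathbb C$, the ER $C_\chi$ consists of the smooth functions $F:G\to V_\mu$ with

$$F(g\,m\,e^{uH}\nu)=e^{-u\Delta}\mu(m)^{-1}F(g),\qquad m\in M,\ u\in\mathbb R,\ \nu\in N. \tag{3.1}$$

The group acts by left translations $T_\chi(g)$. The conformal field is $f(x)=F(\tilde n_x)$, and it is $O\big((1+x^2)^{-\mathrm{Re}\,\Delta}\big)$. Restriction to $K$ identifies $C_\chi$ with a space independent of $\Delta$, and derivatives in $\Delta$ are taken in this picture. The $K$-types of $C_\chi$ are those of $B(\mu)$, each occurring once.

Put

$$c=\Delta-\tfrac d2,\qquad \Lambda=(\Lambda_0,\dots,\Lambda_n)=(c,m_1,\dots,m_n).$$

The Casimir operators form the centre $Z$ of $U(\mathfrak g_{\mathbb C})$. It is the algebra of polynomials in $\Lambda$ invariant under the Weyl group $W$, and $\mathcal C\in Z$ acts on $C_\chi$ as $\mathcal C(\Lambda)$. Here $W$ consists of permutations and sign changes, with an even number of sign changes when $d$ is even. We shall use the Casimirs

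$$Q_w=\prod_{k=0}^n(w^2-\Lambda_k^2),\qquad \mathrm{Pf}=\Lambda_0\cdots\Lambda_n\quad(d\text{ even}).$$

The conjugate ER $\tilde\chi=[\tilde\mu,d-\Delta]$ has the same Casimir values and the same box. Here $\tilde\mu$ is $\mu$, with $m_n$ replaced by $-m_n$ if $d$ is even.

## 4. Representations on hyperbolic space

Let $\hat C_\tau$ be the space of smooth $\phi:G\to U_\tau$ with $\phi(gk)=\tau(k)^{-1}\phi(g)$, with $G$ acting by left translations. The bulk representation is

$$\mathcal E=\mathcal E^\tau_\Lambda=\{\phi\in\hat C_\tau:\ \mathcal C\phi=\mathcal C(\Lambda)\phi\ \text{ for all }\mathcal C\in Z\}. \tag{4.1}$$

The quadratic Casimir is elliptic, so these solutions are real analytic. We write $\mathcal E_K$ for the $K$-finite ones.

Let $|g|$ be the distance from $eK$ to $gK$. We define $\mathcal E^\infty$ as the space of $\phi\in\mathcal E$ for which there is an $r$ with

$$\sup_g e^{-r|g|}\,|(u\phi)(g)|<\infty\qquad\text{for all }u\in U(\mathfrak g). \tag{4.2}$$

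This is the space that corresponds to smooth boundary fields. In [4] the condition $\phi\sim z^\Delta$ is imposed instead. We treat that condition in Section 5.4.

The product $\mathfrak p_{\mathbb C}\otimes U_\sigma$ is multiplicity free. It contains the neighbours of $\sigma$, and also $\sigma$ itself if $d$ is even and $\sigma_n>0$. For each summand $\sigma'$ fix a nonzero $K$-equivariant linear map $q_{\sigma'\sigma}:\mathfrak p\to\mathrm{Hom}(U_\sigma,U_{\sigma'})$. With $R$ denoting right differentiation, the Stein–Weiss gradients [21] are the invariant operators

$$\nabla_{\sigma'\sigma}=\sum_{a=0}^d q_{\sigma'\sigma}(X_a)R(X_a):\ \hat C_\sigma\to\hat C_{\sigma'} .$$

Each $R(X)\phi$, $X\in\mathfrak p$, is a combination of the gradients of $\phi$ with constant matrix coefficients.

**Lemma 1.** *Let $\sigma,\sigma'$ be neighbours with wall $w$. Then $q_{\sigma\sigma'}(H)q_{\sigma'\sigma}(H)$ acts on each $V_\mu\subset U_\sigma$ as $\gamma\prod_j(w^2-m_j^2)$. When $q_{\sigma\sigma}$ exists, $q_{\sigma\sigma}(H)$ acts on $V_\mu$ as $\gamma' m_1\cdots m_n$. The constants $\gamma,\gamma'$ are nonzero and independent of $\mu$.*

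**Proof.** Take an irreducible representation of $\mathrm{Spin}(d+2)$ containing $\sigma$ and $\sigma'$. The generators orthogonal to $\mathfrak k$ transform like $\mathfrak p$, so their blocks between $\sigma$ and $\sigma'$ are multiples of the maps $q$.

Consider the generator commuting with $M$. The Gelfand–Tsetlin formulae [22] state that the squared modulus of its block on $V_\mu$ is $|\prod_j(w^2-m_j^2)|$ times a positive factor independent of $\mu$. The opposite block is minus the adjoint. By (2.2) the product has a fixed sign wherever it is nonzero. This proves the first claim.

For the second, send a unit vector $X$ to the Pfaffian of the generators of $\mathfrak{so}(X^\perp)$. This extends to an equivariant linear map $\mathfrak p\to\mathrm{End}\,U_\sigma$. Its value at $H$ is the Pfaffian Casimir of $M$, a fixed nonzero multiple of $m_1\cdots m_n$. The map is nonzero when $\sigma_n>0$, and hence proportional to $q_{\sigma\sigma}$. ♠

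## 5. Intertwining relations between conformal and bulk representations

### 5.1. Boundary-to-bulk operators and gradients

For $\iota\in\mathrm{Hom}_M(V_\mu,U_\tau)$ put

$$\big(P^\tau_\chi[\iota]F\big)(g)=\int_K\tau(k)\,\iota F(gk)\,dk. \tag{5.1}$$

This operator intertwines $C_\chi$ with $\mathcal E^\tau_\Lambda$. We write $P^\tau_\chi$ when $\iota$ is a fixed embedding. The Fourier coefficient $\hat F(\sigma)=(P^\sigma_\chi F)(e)$ maps the $K$-type $\sigma$ of $C_\chi$ isomorphically onto $U_\sigma$.

A continuous intertwining operator $C_\chi\to\hat C_\tau$ is determined by its evaluation at $e$, which is a $K$-map to $U_\tau$. Hence every such operator is a multiple of $P^\tau_\chi$.

In Poincaré coordinates, with a suitable normalization of $dx'$, (5.1) is the operator of [4]:

$$(P^\tau_\chi F)(x,z)=\int\Big(\frac{z}{z^2+|x-x'|^2}\Big)^{d-\Delta}\tau\big(k_{(x'-x)/z}\big)\,\iota f(x')\,dx'. \tag{5.2}$$

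Here $k_y$ is the $K$-factor of $\tilde n_y$ in $G=K e^{\mathbb RH}N$.

**Proposition 1.** *Put $\eta=\frac12(|s'|^2-|s|^2)$. Thus $\eta=\pm w$ for $\sigma'=\sigma\pm e_i$, and $\eta=0$ for $\sigma'=\sigma$. Then*

$$\nabla_{\sigma'\sigma}\,P^\sigma_\chi[\iota]=(\eta-c)\,P^{\sigma'}_\chi[\,q_{\sigma'\sigma}(H)\,\iota\,]. \tag{5.3}$$

**Proof.** Write $q=q_{\sigma'\sigma}$. Differentiate under the integral and rotate the basis $X_a$ by $k$. The left side, applied to $F$, becomes

$$\int_K\sigma'(k)\sum_{a=0}^d q(X_a)\,\iota\,(R(X_a)F)(gk)\,dk .$$

By (3.1), $R(H)F=-\Delta F$, and $R(X_a)F=-R(Y_a)F$ for $a\ge1$. Integration by parts on $K$ turns $-R(Y_a)$ into $\sigma'(Y_a)$. We obtain $P^{\sigma'}_\chi[(S-\Delta q(H))\iota]F$, where $S=\sum_{a\ge1}\sigma'(Y_a)q(X_a)$.

Equivariance of $q$ and (2.1) give

$$q(H)\sigma(Y_a)^2-\sigma'(Y_a)^2q(H)=2\sigma'(Y_a)q(X_a)-q(H).$$

The quadratic Casimir of $K$ is $-\sum_aY_a^2$ plus that of $M$, and its value on $\sigma$ is $|s|^2+\mathrm{const}$. Summing over $a$ therefore gives $2\eta\,q(H)=2S-d\,q(H)$. Hence $S-\Delta q(H)=(\eta-c)q(H)$. ♠

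Fix $\tau$, and call $\sigma$ *linked* if it has an $M$-type in common with $\tau$. For linked $\sigma$ choose a shortest lattice path from $\tau$ to $\sigma$. Let $D_\sigma=D_{\sigma\tau}$ be the product of the gradients along it, and put

$$b_\sigma(c)=\prod_{\text{steps}}(\eta-c).$$

For other $\sigma$ put $D_\sigma=0$.

The path stays in $B(\mu)$ for every common $M$-type $\mu$. By Lemma 1 and (2.3), $q(H)$ is injective on $V_\mu$ at each step. So Proposition 1 gives, for $\mu\subset\tau$,

$$D_\sigma P^\tau_\chi=\begin{cases}\gamma_\sigma\, b_\sigma(c)\,P^\sigma_\chi,&\sigma\in B(\mu),\\ 0,&\sigma\notin B(\mu),\end{cases} \tag{5.4}$$

with $\gamma_\sigma\ne0$ independent of $c$.

*The zeros of $b_\sigma$ are simple.* Indeed, walls in different directions have different $|w|$ by (2.3), and the walls in one direction are all crossed in the same sense.

Below, $\simeq$ denotes equality up to a nonzero constant.

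**Proposition 2.** *(i) An invariant differential operator $\hat C_\tau\to\hat C_\sigma$ that annihilates the images of all $P^\tau_\chi$ is zero.*

*(ii) For linked $\sigma$,*

$$\nabla_{\sigma'\sigma}D_\sigma\simeq\begin{cases}D_{\sigma'},&\sigma'\text{ farther from }\tau\text{ than }\sigma,\\ Q_w\,D_{\sigma'},&\sigma'\text{ nearer to }\tau,\text{ across the wall }w,\\ \mathrm{Pf}\;D_\sigma,&\sigma'=\sigma.\end{cases} \tag{5.5}$$

**Proof.** (i) Let $D\neq0$ have order $\ell$. Its symbol lies in $\mathrm{Hom}_K(S^\ell\mathfrak p_{\mathbb C}\otimes U_\tau,U_\sigma)$. Decomposing $\mathfrak p_{\mathbb C}^{\otimes\ell}\otimes U_\tau$ one factor at a time shows that this is also the symbol of a combination of products of $\ell$ gradients. By induction, $D$ is a combination of products of at most $\ell$ gradients.

By (5.3), $DP^\tau_\chi[\iota]=P^\sigma_\chi[p(c)\iota]$, where $p$ is a polynomial with values in $\mathrm{Hom}_M(U_\tau,U_\sigma)$. Its coefficient of $(-c)^\ell$ is the symbol at $H$. This is nonzero, because $K$ is transitive on the unit sphere of $\mathfrak p$. So $DP^\tau_\chi\ne0$ for some $\chi$. The same argument shows that there is no nonzero invariant operator unless $\sigma$ is linked.

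(ii) By (5.3) and Lemma 1, the loop $\nabla_{\sigma\sigma'}\nabla_{\sigma'\sigma}$ multiplies $P^\sigma_\chi$ by $\gamma(c^2-w^2)\prod_j(w^2-m_j^2)$. Likewise $\nabla_{\sigma\sigma}$ multiplies it by $-\gamma'c\,m_1\cdots m_n$. By (i), applied to $\hat C_\sigma$,

$$\nabla_{\sigma\sigma'}\nabla_{\sigma'\sigma}\simeq Q_w,\qquad\nabla_{\sigma\sigma}\simeq\mathrm{Pf}. \tag{5.6}$$

This gives the third line of (5.5).

Next, the multiplicity of $U_{\sigma'}$ in $S^k\mathfrak p_{\mathbb C}\otimes U_\tau$ is at most that of the weight $\sigma'-\tau$ in $S^k\mathfrak p_{\mathbb C}$. The weights of $\mathfrak p_{\mathbb C}$ are $\pm e_i$, together with $0$ for even $d$. With $\ell=\sum_i|s'_i-t_i|$, the weight multiplicity is therefore $0$ for $k<\ell$ and $1$ for $k=\ell$. So the products of gradients along all shortest paths from $\tau$ to $\sigma'$ are proportional. If $\sigma'$ is linked, they are all nonzero by (5.4). Otherwise they vanish. This is the first line.

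Finally, if $\sigma'$ is nearer to $\tau$, it is linked. The first line gives $D_\sigma\simeq\nabla_{\sigma\sigma'}D_{\sigma'}$, and (5.6) gives the second line. ♠

### 5.2. Structure of the bulk representation

Let $\mathcal F$ be the finite set of ERs $\chi'=[\mu',\Delta']$ with $\mu'\subset\tau$ and $(c',m')\in W\Lambda$. Put

$$\Sigma=\bigcup_{\chi'\in\mathcal F}B(\mu'),\qquad \phi_\sigma=(D_\sigma\phi)(e)\in U_\sigma .$$

The map $\phi\mapsto\phi_\sigma$ is $K$-equivariant.

**Theorem 1.** *Let $\tau$ and $\Lambda$ be arbitrary.*

*(a) A solution $\phi\in\mathcal E$ is determined by its coefficients $\phi_\sigma$. The $K$-types of $\mathcal E$ are exactly those of $\Sigma$, each with multiplicity one.*

*(b) Let $\sigma,\sigma'\in\Sigma$ be neighbours. The action of $\mathfrak p$ on the $K$-type $\sigma$ has a nonzero component in $\sigma'$, except when $\sigma'$ is farther from $\tau$ and the wall satisfies $Q_w(\Lambda)=0$.*

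*In particular, every nonzero submodule of $\mathcal E_K$ contains $\tau$.*

**Proof.** (a) By (5.5), any product of gradients ending at $\sigma$ acts on $\mathcal E$ as a multiple of $D_\sigma$. If all $\phi_\sigma$ vanish, then all derivatives $R(X_{a_1})\cdots R(X_{a_k})\phi$ vanish at $e$. Hence $\phi=0$ by analyticity. It follows that the multiplicity of $\sigma$ is at most one.

Suppose $\sigma\notin\Sigma$. Consider the lines $\{(c',m'):c'\in\mathbb C\}$ for the $\mu'$ common to $\sigma$ and $\tau$, and their $W$-translates. Their union is a $W$-stable algebraic set that does not contain $\Lambda$. So some $\mathcal C\in Z$ vanishes on it and has $\mathcal C(\Lambda)=1$. By (5.4) and Proposition 2(i), $\mathcal CD_\sigma=0$. Hence $D_\sigma$ vanishes on $\mathcal E$, and $\sigma$ does not occur.

Suppose $\sigma\in B(\mu')$ with $\chi'\in\mathcal F$, and take $F\ne0$ of type $\sigma$ in $C_{\chi'}$. By (5.4),

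$$(P^\tau_{\chi'}F)_\sigma=\gamma_\sigma\,b_\sigma(c')\,\hat F(\sigma). \tag{5.7}$$

If $b_\sigma(c')\neq0$, then $P^\tau_{\chi'}F$ is a nonzero solution of type $\sigma$.

If $b_\sigma(c')=0$, then $P^\tau_{\chi'}F=0$, since all its coefficients vanish. Let a dot denote $\partial/\partial\Delta'$. Differentiating $(\mathcal C-\mathcal C(c',m'))P^\tau_{\chi'}F=0$ shows that $\dot P^\tau_{\chi'}F\in\mathcal E$. The zero of $b_\sigma$ is simple, so

$$(\dot P^\tau_{\chi'}F)_\sigma=\gamma_\sigma\,\dot b_\sigma(c')\,\hat F(\sigma)\ne0. \tag{5.8}$$

(b) Let $\phi\ne0$ have type $\sigma$. For $X\in\mathfrak p$ we have $(X\phi)_{\sigma'}=-(R(X)D_{\sigma'}\phi)(e)$. This is nonzero for some $X$ exactly when some gradient of $D_{\sigma'}\phi$ is nonzero at $e$. By $K$-equivariance only $\nabla_{\sigma\sigma'}$ can contribute. By (5.5), $(\nabla_{\sigma\sigma'}D_{\sigma'}\phi)(e)$ is a nonzero multiple of $\phi_\sigma$ if $\sigma'$ is nearer to $\tau$, and of $Q_w(\Lambda)\phi_\sigma$ if it is farther.

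The last assertion follows because $\Sigma$ is a union of boxes containing $\tau$. ♠

• Thus the irreducible constituents of $\mathcal E_K$ are the regions into which the walls $w=\pm\Lambda_k$ cut $\Sigma$. Such a wall can be crossed only towards $\tau$. This describes all submodules.

To pass from $K$-finite vectors to function spaces we use two known theorems.

**(CW)** [23] Consider smooth Fréchet representations of moderate growth whose $K$-finite vectors form a Harish-Chandra module. Passing to $K$-finite vectors is an equivalence of categories onto Harish-Chandra modules. In particular, every morphism of the modules extends to a continuous intertwining operator with closed image.

**(KS)** [14] The functor $V\mapsto\mathrm{Hom}_{\mathfrak g,K}(V^\vee,C^\infty(G))$ on Harish-Chandra modules is exact, and its value has $V$ as its space of $K$-finite vectors. It takes an ER to its hyperfunction sections. By [23] the same holds with functions of moderate growth and distribution sections.

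For fixed $r$, the seminorms (4.2) define a smooth Fréchet representation of moderate growth. We have

$$|P^\tau_\chi F(g)|\le C\,e^{|\mathrm{Re}\,\Delta||g|}\sup_K|F|,$$

and Cauchy's estimate gives a similar bound for $\dot P^\tau_\chi$. By (5.7) and (5.8), this representation contains all of $\mathcal E_K$ when $r$ is large. By (CW) it is then independent of $r$. Hence *statements about kernels and images in $\mathcal E^\infty$ need only be checked on $K$-types.*

*Remark.* Let $\mathcal M$ be the Harish-Chandra module $U(\mathfrak g)\otimes_{U(\mathfrak k)}U_\tau^*$ modulo the Casimir relations. Then $\mathcal E=\mathrm{Hom}_{\mathfrak g,K}(\mathcal M,C^\infty(G))$, so $\mathcal M^\vee=\mathcal E_K$. By (KS), Theorems 2–4 below also hold with hyperfunction boundary fields and all of $\mathcal E$. They hold as well with distribution boundary fields and the solutions that are $O(e^{r|g|})$ for some $r$, since elliptic estimates give the same bound for their right derivatives. ◇

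### 5.3. Equivalence vs. partial equivalence

If $\mathcal F$ is empty, then $\mathcal E=0$. Otherwise fix $\chi\in\mathcal F$, put $a=|c|$, and call $c$ *integral* if $c\in m_1+\mathbb Z$.

For $\chi'\in\mathcal F$, the $|m'_j|$ arise from the $|\Lambda_k|$ by discarding one entry. By (2.2), exactly one of them lies in each interval $(|t_{j+1}|,t_j)$. So $B(\mu')=B(\mu)$ unless an integral $a$ can replace some $|m_j|$. By (2.3), the only walls inside $B(\mu)$ with $Q_w(\Lambda)=0$ are those with $w=\pm c$. This leaves four cases. In the last three, $c$ is integral.

**Case 0:** $c$ is not integral, or $c=\pm m_j$ for some $j$. Then $\Sigma=B(\mu)$ and $\mathcal E$ is irreducible.

**Case I:** $a>t_1$. Then $\Sigma=B(\mu)$ is cut at $s_1=a$. The subrepresentation $s_1<a$ is finite dimensional.

**Case II:** $|t_{j+1}|<a<t_j$ and $a\ne|m_j|$, for some $j\le n$. Let $\alpha>\beta$ be the two numbers $a$ and $|m_j|$. The members of $\mathcal F$ have

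$$(|m_j'|,c')=(\beta,\pm\alpha)\quad\text{or}\quad(\alpha,\pm\beta).$$

Each choice occurs, the sign of $m_n'$ for even $d$ being chosen to preserve $\mathrm{Pf}$. Let $\chi^+$ be a member with $(\beta,\alpha)$ and $\chi^-$ a member with $(\alpha,-\beta)$. The set $\Sigma$ splits into

$$\Sigma_0:\ s_j>\alpha,\ |s_{j+1}|<\beta;\qquad\Sigma_+:\ \beta<s_j<\alpha;\qquad\Sigma_-:\ \beta<|s_{j+1}|<\alpha,$$

with $B(\mu^\pm)=\Sigma_0\cup\Sigma_\pm$. The set $\Sigma_-$ is empty if $d=2j$, consists of two regions if $d=2j+1$, and is one region otherwise. The region $\Sigma_0$ is the irreducible subrepresentation. The quotient by it is the direct sum of the other regions.

**Case III:** $d$ is odd and $a<|t_{n+1}|$. Put $\epsilon=\mathrm{sgn}\,t_{n+1}$. Then $\Sigma=B(\mu)$ is cut at $s_{n+1}=\pm a$. There is a unique composition series, of length three, or of length two if $a=0$.

**Theorem 2.** *The kernel and the cokernel of $P^\tau_\chi:C_\chi\to\mathcal E^\infty$ have the following $K$-types.*

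| Case | $c$ | Kernel | Cokernel |
|---|---|---|---|
| 0 | any | none | none |
| I | $-a$ | none | none |
| I | $a$ | $s_1>a$ | $s_1>a$ |
| II | $\alpha$ | none | $\Sigma_-$ |
| II | $-\alpha$ | $\Sigma_+$ | $\Sigma_+\cup\Sigma_-$ |
| II | $-\beta$ | none | $\Sigma_+$ |
| II | $\beta$ | $\Sigma_-$ | $\Sigma_+\cup\Sigma_-$ |
| III | $\pm a$ | $\epsilon s_{n+1}<-c$ | $\epsilon s_{n+1}<-c$ |

*In particular, $P^\tau_\chi$ is an equivalence if and only if (1.1) does not hold.*

*The image is the space of $\phi\in\mathcal E^\infty$ that satisfy*

$$D_{\tau\pm ke_i}\,\phi=0,\qquad k=|w-t_i|+\tfrac12, \tag{5.9}$$

*for each of the at most three walls $w$ separating $\tau$ from the cokernel. Here $i$ is the direction of the wall, and the sign points from $\tau$ towards it.*

**Proof.** By (5.7) and Theorem 1(a), a type $\sigma\in B(\mu)$ lies in the kernel exactly when $b_\sigma(c)=0$. This means that the path from $\tau$ to $\sigma$ contains a step with $\eta=c$. The other types of $B(\mu)$ form the image. Going away from $\tau$, the steps with $|\eta|=a$ are as follows.

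- In Case 0 there are none.
- In Case I the wall $s_1=a$ is crossed upwards, with $\eta=a$.
- In Case II with $a=\alpha$, the wall $s_j=\alpha$ is crossed downwards, with $\eta=-\alpha$.
- In Case II with $a=\beta$, a wall $|s_{j+1}|=\beta$ is crossed outwards, with $\eta=\beta$.
- In Case III the wall $\epsilon s_{n+1}=\xi$, $\xi=\pm a$, is crossed with $\eta=-\xi$.

This gives the table. The operator is therefore bijective exactly in Case 0, in Case I with $c<-t_1$, and in Case II with $d=2j$ and $|m_n|<c<t_n$. Rewriting the complement in terms of $\Delta$ gives (1.1).

Let $\sigma$ be a type of the cokernel. By (5.4), $D_\sigma$ annihilates the image. Conversely, one of the types $\tau\pm ke_i$ in (5.9) lies on a shortest path from $\tau$ to $\sigma$. By Proposition 2, $D_\sigma$ factors through the corresponding operator. Hence (5.9) forces $\phi_\sigma=0$ for all types of the cokernel. Since the image is closed, $\phi$ belongs to it. ♠

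• The conjugate fields $\chi$ and $\tilde\chi$ are both equivalent to the bulk representation exactly in Case 0. No other kernel can repair a failure, because the intertwining operator is unique up to a factor.

### 5.4. Bulk-to-boundary intertwining relation

Whenever $P^\tau_\chi$ is injective, (5.7) inverts it explicitly:

$$\hat F(\sigma)=\frac{(D_\sigma\phi)(e)}{\gamma_\sigma\, b_\sigma(c)},\qquad \phi=P^\tau_\chi F,\quad\sigma\in B(\mu).$$

The inverse proposed in [4] is the limit of $z^{-\Delta}\phi$. In the range $\mathrm{Re}\,\Delta<d/2$, where $z^\Delta$ dominates $z^{d-\Delta}$, we can decide exactly when this works. Let $\hat C^\tau_\chi$ be the space of $\phi\in\mathcal E^\infty$ for which $L\phi(x)=\lim_{z\to0}z^{-\Delta}\phi(x,z)$ exists for all $x$.

**Proposition 3.** *Let $\mathrm{Re}\,c<0$. Then $LP^\tau_\chi F=\lambda\,\iota f$ for a constant $\lambda=\lambda^\tau_\chi$. This constant vanishes exactly at the finitely many integral $c$ with*

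$$|m_j|<-c<t_j\ \text{ for some }j\le n,\qquad\text{or}\qquad d\text{ odd and }-c<|t_{n+1}|.$$

*For all other $c$ in this half-plane, $P^\tau_\chi$ is a bijection of $C_\chi$ onto $\hat C^\tau_\chi$.*

**Proof.** Substitute $x'=x+zy$ in (5.2). Dominated convergence gives the limit, with

$$\lambda\,\iota=\int(1+y^2)^{\Delta-d}\,\tau(k_y)\,\iota\,dy .$$

The right side is an $M$-map and hence a multiple of $\iota$.

For $\chi'\in\mathcal F$ with $\mathrm{Re}\,c'>0$, dominated convergence in (5.2) itself gives $z^{\Delta'-d}P^\tau_{\chi'}F'\to J_{\chi'}F'$. Here $J_{\chi'}$ is the two-point intertwining operator of [4]. Its kernel is $|x-x'|^{2(\Delta'-d)}$ times an isometry, so $J_{\chi'}\ne0$.

By Theorem 2, the listed values of $c$ are those where $P^\tau_\chi$ has a kernel. There necessarily $\lambda=0$. Suppose now that $P^\tau_\chi$ is injective. Its image then contains all types of $B(\mu)$, and so contains the image of $P^\tau_{\tilde\chi}$. On the latter image $L$ is given by $J_{\tilde\chi}\neq0$. Hence $\lambda\ne0$.

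By the table, surjectivity is in question only in Case II with $c=-\beta$. There any $\phi\in\mathcal E^\infty$ can be written as $P^\tau_\chi F+P^\tau_{\chi^+}F'$. Since $d-\Delta^+=\frac d2-\alpha<\Delta$, the existence of $L\phi$ forces $J_{\chi^+}F'=0$.

The kernel of $J_{\chi^+}$ is a proper closed invariant subspace of $C_{\chi^+}$. As $C_{\chi^+}$ embeds in $\mathcal E^\infty$, Theorem 1 shows that this kernel has its types in $\Sigma_0$. So $P^\tau_{\chi^+}F'$ also lies in the image of $P^\tau_\chi$. ♠

*Remark.* The constant $\lambda^\tau_\chi$ is a Harish-Chandra $C$-function, computed in [24]. Its zeros depend on $\tau$. So the normalization constant cannot be independent of $\tau$, as is asserted in [4]. The exceptional weights listed there also differ from (1.1). For scalars in even $d$, for example, that list omits $\Delta=d$, where the kernel (5.2) is constant and the operator has rank one. ◇

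### 5.5. Further intertwining relations

We now restore the equivalence at all weights, starting from the bulk. The *logarithmic representation* $C_\chi^{\log}$ consists of pairs of boundary fields with the action

$$g\cdot(F_0,F_1)=\big(T_\chi(g)F_0,\ \ T_\chi(g)F_1+\dot T_\chi(g)F_0\big).$$

It is induced as in (3.1), with $\Delta$ replaced by a Jordan block of size two.

**Theorem 3.** *Every nonzero bulk representation $\mathcal E^\infty$ has an exact boundary dual.*

*(a) In Case 0, in Case I, and in Case II with $d=2j$, it is equivalent to one ER. This ER is, respectively, $\chi$, the member of $\mathcal F$ with $c'=-a$, and $\chi^+$.*

*(b) In Case II with $d>2j$ there is an exact sequence*

$$0\to\mathcal L\to C_{\chi^+}\oplus C_{\chi^-}\xrightarrow{\ P^\tau_{\chi^+}+P^\tau_{\chi^-}\ }\mathcal E^\infty\to0,$$

*where $\mathcal L$ is irreducible with $K$-types $\Sigma_0$. The representation $\mathcal E^\infty$ is neither a subquotient of one ER nor a subrepresentation of a finite direct sum of ERs.*

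*(c) In Case III put $\mathcal N=\ker P^\tau_\chi$. The map $(F_0,F_1)\mapsto\dot P^\tau_\chi F_0+P^\tau_\chi F_1$ induces an equivalence*

$$\{(F_0,F_1)\in C^{\log}_\chi:F_0\in\mathcal N\}\,\big/\,\{(0,F_1):F_1\in\mathcal N\}\ \cong\ \mathcal E^\infty .$$

*The representation $\mathcal E^\infty$ is not a subquotient of any finite direct sum of ERs.*

**Proof.** Part (a) is read off from Theorem 2.

(b) Both operators are injective. Their images have the types $\Sigma_0\cup\Sigma_+$ and $\Sigma_0\cup\Sigma_-$. So the sum is surjective, and its kernel is isomorphic to the intersection of the images.

An ER having $\mathcal E^\infty$ as a subquotient would belong to $\mathcal F$. But every member of $\mathcal F$ misses one of the nonempty sets $\Sigma_\pm$. Moreover, $\mathcal E^\infty$ has a unique irreducible subrepresentation. An embedding into a direct sum would therefore give an embedding into one summand.

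(c) Differentiating the intertwining relation for $P^\tau_\chi$ in $\Delta$ shows that the map intertwines. For $F_0\in\mathcal N$ its values solve (4.1), as in the proof of Theorem 1. The subquotient contains each type of $B(\mu)=\Sigma$ once. The map is nonzero on the types of $\mathcal N$ by (5.8), and on the remaining types by (5.7). So it is an equivalence.

For the last claim choose $\sigma\in\Sigma$ with $\epsilon s_{n+1}<-a$. Consider the following property of a module: the submodule generated by its $\sigma$-component does not contain $\tau$. Every ER with these Casimir values has this property. Indeed, an ER that contains $\tau$ belongs to $\mathcal F$, and then the kernel of its boundary-to-bulk operator contains $\sigma$ but not $\tau$. The property passes to direct sums and subquotients. By Theorem 1, $\mathcal E_K$ does not have it. ♠

Next we start from the boundary.

**Theorem 4.** *Every ER $\chi$ has an exact bulk dual.*

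*(a) Unless $d$ is odd and $c$ is integral with $0\le c<m_n$, there is a $\tau$ for which $P^\tau_\chi$ is an equivalence of $C_\chi$ with the solutions in $\mathcal E^\infty$ of at most two equations (5.9).*

*(b) In the remaining case no continuous intertwining operator $C_\chi\to\hat C_\tau$ is injective. Let $\tau^+,\tau^-,\sigma$ have first labels $m_i+\frac12$, $i\le n$, and last labels $c+\frac12$, $-c-\frac12$, $c-\frac12$ respectively. Then $F\mapsto(P^{\tau^+}_\chi F,P^{\tau^-}_\chi F)$ is an equivalence of $C_\chi$ with the space of pairs $\phi^\pm\in(\mathcal E^{\tau^\pm}_\Lambda)^\infty$ that satisfy*

$$D_{\tau^-\tau^+}\phi^+=0,\qquad D_{\tau^+\tau^-}\phi^-=0,\qquad D_{\sigma\tau^+}\phi^+=D_{\sigma\tau^-}\phi^-.$$

*The last equation is omitted for $c=0$. For $c>0$ its operators are normalized by $D_{\sigma\tau^\pm}P^{\tau^\pm}_\chi=P^\sigma_\chi$.*

**Proof.** (a) By Theorem 2 it suffices to choose $\tau\in B(\mu)$ so that no step leading away from $\tau$ inside $B(\mu)$ has $\eta=c$.

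If $c$ is integral and negative, take all $|t_i|$ minimal. Then every such step has $\eta\ge0$. If $c$ is a wall in a direction $i\le n$, take $t_i=c+\frac12$. That wall is then crossed with $\eta=-c$. In all other cases allowed in (a), (2.3) shows that $B(\mu)$ has no wall at $\pm c$, and any $\tau$ will do. The cokernel is then empty, $\Sigma_+$ or $\Sigma_-$, so at most two equations are needed.

(b) Any $\tau\supset\mu$ falls under Case III, or under Case II with $c=\beta$ and $\Sigma_-\neq\emptyset$. So $P^\tau_\chi$ has a kernel.

The kernels $\mathcal N^\pm$ of $P^{\tau^\pm}_\chi$ have the types $\pm s_{n+1}<-c$. They intersect trivially, so the map to pairs is injective. By (5.9), the first two equations say exactly that $\phi^\pm=P^{\tau^\pm}_\chi F^\pm$ for some $F^\pm\in C_\chi$. We can replace $F^+$ and $F^-$ by a single $F$ if and only if

$$F^+-F^-\in\mathcal N^+\oplus\mathcal N^-. \tag{5.10}$$

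For $c=0$ this always holds, since the sum is all of $C_\chi$.

For $c>0$ the normalization is possible, because the paths from $\tau^\pm$ to $\sigma$ have no step with $\eta=c$. The third equation then reads $P^\sigma_\chi(F^+-F^-)=0$. By Theorem 2, Case II with $c=\beta$, the kernel of $P^\sigma_\chi$ has the types $|s_{n+1}|>c$. So the third equation is (5.10). ♠

## 6. Comments and outlook

For scalars, (1.1) reduces to $\Delta\in\{d,d+1,\dots\}$, which is Helgason's condition [6]. For general spin two phenomena appear that have no scalar analogue.

First, the boundary-to-bulk operator can be injective without being onto. Take $d\ge3$ and $\tau=\mu=(\ell,0,\dots,0)$ with integer $\ell\ge1$, at the gauge-field weight $\Delta=2-\ell$. This is Case II with $j=1$ and $c=-\beta$. The image is cut out by one first-order equation, the vanishing of the divergence. The full solution space needs a second boundary field, of spin $\ell-1$ and weight $d+\ell-1$, glued to the first as in Theorem 3(b).

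Second, logarithmic kernels can be unavoidable. Take $d=3$, $\tau=(1,1)$, $\mu=(1)$ and $\Delta=2$. Then $\mathcal E$ is the space of harmonic self-dual two-forms on four-dimensional hyperbolic space, and we are in Case III. The solutions with $D_{(1,-1)}\phi\neq0$ are not Poisson integrals of any boundary field, nor sums of such integrals. They are produced by the $\Delta$-derivative of the kernel (5.2).

The equivalences also descend to quotients. Let $\Gamma\subset G$ be a torsion-free cocompact lattice. Küster and Weich [10] identify the first-band Pollicott–Ruelle resonant states on the bundle defined by $\mu$ with the $\Gamma$-invariant distribution vectors of an ER. They match these with bulk fields outside a discrete set of weights, and Arends and Hilgert [13] removed this restriction for scalar $\mu$. Invariant bulk fields are bounded, so the growth condition holds automatically. Taking $\Gamma$-invariants in the distribution version of Theorem 4 therefore removes the restriction for every $\mu$ on compact real hyperbolic manifolds.

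Our results concern free fields in Euclidean signature. The proofs rest on multiplicity-free branching from $K$ to $M$ and on the loop relation (5.6). This suggests that complex hyperbolic space can be treated in the same way, which we have not done. The Lorentzian and supersymmetric versions need further input.
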